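\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Optimal Exceptional Rays of Invariant Processes on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\scloud}{s_{\text{cloud}}}
\newcommand{\sburst}{s_{\text{burst}}}
\newcommand{\ssust}{s_{\text{sust}}}
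\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\maketitle

\begin{abstract}
We determine the infimum of the sustainable speed over all ergodic processes on the edges, or on the vertices, of the \(d\)-regular tree with a given marginal distribution \(X\). No moment assumption is needed. For edge processes with finite mean, the infimum exceeds \(\EE(X)\) by at least \(\frac{d-2}{2(d-1)}\EE|X-\EE(X)|\), and this constant is best possible. For bond and site percolation, the infimum is the rotation number of an explicit piecewise linear circle map. In the bond case it is a devil's staircase, with a step at each rational with odd denominator. This gives the optimal form of a theorem of Gurel-Gurevich and Hen, and answers questions of Benjamini and Gurel-Gurevich.
\end{abstract}

\tableofcontents

\section{Introduction}

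Fix \(d\ge 3\), and consider a real-valued process \(A\) on the edges or vertices of the \(d\)-regular tree \(T_d\) whose law is automorphism invariant. Write \(X\) for its marginal distribution. When \(A\) is ergodic and \(X\) is integrable, the average of \(A\) along a ray chosen in advance is \(\EE(X)\). A ray chosen after looking at \(A\) can do better. This paper determines how much better it can be guaranteed to do, knowing only the law of \(X\).

There are three standard ways to measure the best average (see \cite{BP,GH}).

\begin{definition}[Speeds]
Let \(o\) be a root, \(|v|\) the distance from \(o\) to \(v\), and \(A_{x,y}\) the sum of \(A\) along the path from \(x\) to \(y\). The \textbf{sustainable}, \textbf{burst} and \textbf{cloud speeds} of \(A\) are
\begin{gather*}
\ssust(A)=\sup_\gamma\liminf_{n\to\infty}\frac{A_{o,\gamma_n}}{n},\qquad
\sburst(A)=\sup_\gamma\limsup_{n\to\infty}\frac{A_{o,\gamma_n}}{n},\\
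\scloud(A)=\limsup_{n\to\infty}\frac1n\max_{|v|=n}A_{o,v},
\end{gather*}
where \(\gamma\) ranges over the rays from \(o\). Thus \(\ssust\le\sburst\le\scloud\).
\end{definition}

H\"aggstr\"om \cite{Hag} proved that an invariant bond percolation with marginal \(p\ge 2/d\) has an infinite cluster with positive probability. Looking for a density version of this theorem, Benjamini and Gurel-Gurevich \cite{BGG} introduced
\[
D_d(p)=\inf_A\ \esssup\sburst(A),
\]
the infimum being over invariant bond percolations with marginal \(p\). They proved that \(D_d\) is continuous, and that \(D_d(p)>p\) for \(d\ge4\) and \(0<p<1\). Among their questions are the following.
\begin{enumerate}
\item What is \(D_d(p)\)?
\item Does \(\sburst\) give the same function as \(\ssust\)?
\item Is \(D_\infty(x):=\lim_{d\to\infty}D_d(2x/d)\) equal to \(x\)?
\end{enumerate}

The strongest previous result we know of is due to Gurel-Gurevich and Hen \cite[Theorem 1.4]{GH}. For an ergodic edge process whose marginal is non-constant and has finite variance, they showed that \(\ssust(A)\ge\EE(X)+\delta_X\), for some \(\delta_X>0\) depending only on the law of \(X\). Their gap comes from the central limit theorem and a random walk with very long steps, and its optimal value was left undetermined. They also constructed a percolation with \(\ssust<\sburst\), which shows that question 2 cannot be settled one process at a time.

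We find the optimal gap for every \(X\), remove the variance assumption, and answer the three questions. The starting point is a simple way of bounding the speed from above. Suppose each vertex carries a number \(\tau\ge0\) and points to one neighbor. It contributes \(+\tau\) to the edge along which it points, and \(-\tau\) to its other edges. A path passing through the vertex collects at most \(0\) from it. So if each edge value is at most \(s\) plus the contributions of its two endpoints, then long paths have average at most \(s\), up to boundary terms. The next definition records what one edge sees of this arrangement.

\begin{definition}[Certificates]\label{def:cert}
Let \((X,\tau,\eta)\) and \((X',\tau',\eta')\) be an exchangeable pair of random elements of \(\RR\times[0,\infty)\times\{-1,1\}\), in which \(X\) has the given law and \(\PP(\eta=1)=1/d\). The pair is \textbf{admissible}
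\begin{itemize}
\item for edges, if \(X=X'\) and \(\eta\) is independent of \(\tau\);
\item for vertices, if \(\eta\) is independent of \((X,\tau)\).
\end{itemize}
An admissible pair is an \textbf{\(s\)-certificate} if a.s.
\begin{equation}\label{eq:cert}
\tilde X:=\tfrac12(X+X')\le s+\eta\tau+\eta'\tau'.
\end{equation}
Let \(\sigma_d^E(X)\) and \(\sigma_d^V(X)\) be the infima of those \(s\in\RR\) that admit an \(s\)-certificate, for edges and for vertices respectively, with \(\inf\emptyset=\infty\).
\end{definition}

Our main result is that certificates are the only obstruction to exceptional rays. An optimization over all processes on the tree is thereby reduced to one over the variables of a single edge.

\begin{theorem}\label{thm:main}
Let \(X\) be any real random variable. Consider either edge processes and \(\sigma=\sigma_d^E(X)\), or vertex processes and \(\sigma=\sigma_d^V(X)\).
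\begin{enumerate}
\item Every invariant process with marginal \(X\) has \(\esssup\ssust(A)\ge\sigma\). In particular, every ergodic one has \(\ssust(A)\ge\sigma\) a.s.
\item Some invariant process with marginal \(X\) has \(\ssust(A)\le\sigma\) a.s. For every \(\eps>0\), some ergodic one has \(\ssust(A)\le\sigma+\eps\) a.s.
\item If \(X\) is bounded, then for every \(\eps>0\) some ergodic process with marginal \(X\) has \(\scloud(A)\le\sigma+\eps\) a.s.
\end{enumerate}
\end{theorem}

Hence the best value of \(\delta_X\) in \cite[Theorem 1.4]{GH} is exactly \(\sigma_d^E(X)-\EE(X)\). For bounded \(X\), the three speeds have the same infimum. For unbounded \(X\) the lower bound applies to all three, but we claim its optimality only for \(\ssust\).

We do not have a closed form for \(\sigma_d^E(X)\) in general, but it satisfies a sharp explicit bound. For integrable \(X\), let \(e_d(X)\) be the unique solution \(s\) of
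\[
(d-1)\,\EE(X-s)^+=\EE(s-X)^+ .
\]
This is the expectile of \(X\) at level \(1-1/d\), in the sense of \cite{NP}.

\begin{theorem}\label{thm:gap}
Let \(A\) be an ergodic edge process with \(\EE|X|<\infty\). Then a.s.
\[
\ssust(A)\ \ge\ \sigma_d^E(X)\ \ge\ e_d(X)\ \ge\ \EE(X)+\frac{d-2}{2(d-1)}\,\EE|X-\EE(X)|.
\]
For every \(d\), the resulting bound on \(\ssust(A)\) becomes false if \(\frac{d-2}{2(d-1)}\) is replaced by a larger constant.
\end{theorem}

Next we solve the optimization problem for percolation. Let \(\Lambda\subset\RR\) be a nonempty discrete set with \(\Lambda+1=\Lambda\). Define an increasing homeomorphism \(H_\Lambda\) of \(\RR\) by setting, between consecutive points \(\alpha<\beta\) of \(\Lambda\),
\begin{equation}\label{eq:H}
H_\Lambda(y)=\min\Big\{\alpha+(d-1)(y-\alpha),\ \beta-\frac{\beta-y}{d-1}\Big\},\qquad \alpha\le y\le\beta.
\end{equation}
The map \(F=H_\Lambda+p\) is the lift of a circle homeomorphism. Write \(\rho(F)=\lim_n F^n(0)/n\) for its rotation number.

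\begin{theorem}\label{thm:perc}
Let \(p\in[0,1]\). Put \(\Lambda=\ZZ\) for bond percolation and \(\Lambda=\ZZ\cup(\ZZ-p)\) for site percolation, and let \(\rho=\rho(H_\Lambda+p)\).
\begin{enumerate}
\item Every invariant percolation with marginal \(p\) has \(\esssup\ssust(A)\ge\rho\).
\item There is an ergodic percolation with marginal \(p\) in which, a.s., every path with \(n\) edges (respectively, vertices) has at most \(\rho n+2\) open ones.
\end{enumerate}
In particular \(D_d(p)=\rho(H_\ZZ+p)\), whichever of the three speeds is used to define it.
\end{theorem}

The function \(D_d\) can be computed by a continued fraction algorithm.

\begin{theorem}\label{thm:stair}
The function \(R(p)=\rho(H_\ZZ+p)\), \(p\in\RR\), is continuous and nondecreasing, and vanishes exactly on \([\frac2d-1,0]\). For \(p\in\RR\) and \(x\ge0\),
\begin{gather}
R(p+1)=R(p)+1,\qquad R(\tfrac2d-p)=1-R(p),\label{eq:sym}\\
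R\Big(\frac{x}{dx+d-1}\Big)=\frac{R(x)}{2R(x)+1}.\label{eq:renorm}
\end{gather}
The preimage under \(R\) of a reduced fraction is a nondegenerate interval if the denominator is odd, and a single point if it is even. These intervals cover Lebesgue-almost all of \(\RR\).
\end{theorem}

For example,
\[
\begin{array}{c|cccc}
D_d(p)&\frac13&\frac12&\frac23&1\\[3pt]\hline
p\rule{0pt}{14pt}&\big[\frac{2}{d(d+1)},\frac1{2d-1}\big]&\frac1d&\big[\frac{3d-2}{d(2d-1)},\frac2{d+1}\big]&\big[\frac2d,1\big]
\end{array}
\]
The last step begins at H\"aggstr\"om's threshold. The case \(d=3\), \(p=\frac12\), singled out in \cite{BGG}, has the value \(D_3(\frac12)=\frac23\). The answer to question 3 is negative:

\begin{corollary}\label{cor:limit}
For \(0<x<\frac12\), we have \(D_\infty(x)=\frac{k}{2k+1}\) with \(k=\lceil\frac{2x}{1-2x}\rceil\). Moreover, \(D_\infty(1-x)=1-D_\infty(x)\) for \(0<x<1\).
\end{corollary}

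Finally, consider vertex processes. Let \(\mathcal S_{a,b}\) take the value \(a\) on a uniformly chosen side of the bipartition of \(T_d\), and \(b\) on the other side. By \cite[Theorem 1.6]{GH}, these are the only ergodic processes of finite variance with \(\ssust(A)=\EE(X)\). That paper also observes that there is no uniform gap for the fair coin marginal. We make the first statement quantitative, assuming only a finite mean, and identify all marginals for which the second holds.

\begin{theorem}\label{thm:vertex}
Let \(A\) be an ergodic vertex process with \(\EE|X|<\infty\), and let \(u,v\) be neighbors. Then a.s.
\[
\ssust(A)\ge\EE(X)+\frac{d-2}{4(d-1)}\,\EE\big|A(u)+A(v)-2\EE(X)\big|.
\]
In particular, \(\ssust(A)=\EE(X)\) only if \(A\) is distributed as some \(\mathcal S_{a,b}\). Furthermore, \(\sigma_d^V(X)>\EE(X)\) if and only if the law of \(X-\EE(X)\) is not symmetric.
\end{theorem}

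The proofs do not use random walks. Bounding path averages by a potential is the classical dual approach to the maximum mean cycle problem \cite{Karp}, and appears in ergodic optimization under the name of sub-actions \cite{Jen}. Our truncated potential is similar to value iteration for energy games \cite{Brim}. Piecewise linear circle maps with two break points go back to Herman \cite{Her}. Their mode locking, including its absence at certain rationals, is studied in \cite{CGTU,GMM}, and renormalization is a standard tool for maps with breaks (see \cite{KY}). We prove what we need about \(H_\ZZ+p\), but what we claim as new is its connection with percolation.

Section \ref{sec:prelim} fixes notation and shows how to build a process from the law of one edge. The lower bound in Theorem \ref{thm:main} is proved in Section \ref{sec:lower}, and the matching processes are constructed in Section \ref{sec:upper}. Section \ref{sec:gap} contains the proofs of Theorems \ref{thm:gap} and \ref{thm:vertex}. Section \ref{sec:perc} treats percolation.

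\section{Preliminaries}\label{sec:prelim}

\subsection{Processes and speeds}

Throughout, \(q=d-1\ge2\). Paths are self-avoiding, and probability spaces are complete. Invariance and ergodicity refer to the full group \(\Aut(T_d)\). Deleting an edge splits \(T_d\) into two \textbf{half-trees}. The speeds take values in \([-\infty,\infty]\) and do not depend on the root, so they are a.s.\ constant for ergodic processes \cite[Section 2.4]{GH}.

To treat edges and vertices together, put \(\tilde A=A\) for an edge process. For a vertex process put \(\tilde A(uv)=\frac12(A(u)+A(v))\), as in \cite{GH}. In the latter case, along a ray from \(o\),
\[
\tilde A_{o,\gamma_n}+\tfrac12A(o)=\tfrac12\big(A_{o,\gamma_{n-1}}+A_{o,\gamma_n}\big).
\]
Consequently, in both cases
\begin{equation}\label{eq:tilde}
\ssust(A)\le\ssust(\tilde A),\qquad \scloud(A)=\scloud(\tilde A)\ \text{ if \(A\) is bounded.}
\end{equation}

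We use ergodic decomposition, and the fact that an ergodic process together with an independent i.i.d.\ process is ergodic. We also use the mass-transport principle \cite{Hag}, \cite[Chapter 8]{LP}: if vertices send nonnegative mass to one another by an equivariant function of an invariant configuration, then the expected mass that \(o\) sends equals the expected mass that it receives.

The following first moment estimate is of the kind used in \cite{BGG} to prove continuity of \(D_d\).

\begin{lemma}\label{lem:moment}
Let \(K,C>0\). If a process \(\Delta\) satisfies \(\EE(e^{K\Delta_{o,v}})\le C2^{|v|}\) for all \(v\), then \(\scloud(\Delta)\le K^{-1}\log(2q)\) a.s.
\end{lemma}

\begin{proof}
The probability that \(\Delta_{o,v}>tn\) for some \(v\) with \(|v|=n\) is at most \(Cdq^{n-1}2^ne^{-Ktn}\). This is summable when \(Kt>\log(2q)\).
\end{proof}

\subsection{Pointer configurations}

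A \textbf{pointer configuration} gives each vertex \(u\) a label \(L(u)\), in a standard Borel space, and a neighbor \(\pi(u)\). It gives each edge \(e\) a real mark \(Y(e)\). For neighbors \(u,v\), put \(\eta(u,v)=1\) if \(\pi(u)=v\) and \(\eta(u,v)=-1\) otherwise, and let \(\xi(u,v)=(L(u),\eta(u,v))\). The next lemma is the usual construction of a tree-indexed Markov chain.

\begin{lemma}\label{lem:glue}
Let \(\mu\) be the law of a triple \((\xi,\xi',Y)\) that is invariant under swapping \(\xi\) and \(\xi'\). Suppose that \(\xi=(L,\eta)\), where \(\eta\in\{-1,1\}\) is independent of \(L\) and \(\PP(\eta=1)=1/d\). There is an invariant pointer configuration such that, for all neighbors \(u,v\):
\begin{enumerate}
\item \((\xi(u,v),\xi(v,u),Y(uv))\) has law \(\mu\);
\item given \(\xi(u,v)\), the configuration on the half-tree of \(u\) is independent of the pair formed by \(Y(uv)\) and the configuration on the half-tree of \(v\).
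\end{enumerate}
It is ergodic if the law of \((\xi,\xi')\) is at least \(c\,\nu\otimes\nu\), for some \(c>0\) and some probability measure \(\nu\) equivalent to the law of \(\xi\).
\end{lemma}

\begin{proof}
Sample \(L(o)\) from the law of \(L\), and choose \(\pi(o)\) uniformly and independently. Once \(u\) has been treated, treat its children \(v\) independently as follows. Sample \((\xi(v,u),Y(uv))\) from the conditional law under \(\mu\) of \((\xi',Y)\) given \(\xi=\xi(u,v)\). If \(\eta(v,u)=-1\), choose \(\pi(v)\) uniformly among the \(q\) children of \(v\). By induction, at every vertex the label has the law of \(L\), and the pointer is uniform and independent of the label. So the procedure is well defined.

The resulting law is invariant under the stabilizer of \(o\). For a neighbor \(o'\) of \(o\), it can also be obtained by sampling the triple of the edge \(oo'\) from \(\mu\), and then extending to both half-trees by the same rule. It is therefore invariant under automorphisms that swap \(o\) and \(o'\). Together with the stabilizer, these generate \(\Aut(T_d)\). Properties 1 and 2 hold for \((o,o')\) by construction, hence everywhere.

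Let \(\mathcal E\) be an invariant event. It can be approximated by events depending on finite subtrees, and any finite subtree can be moved into either half-tree of \(oo'\). So, up to null sets, \(\mathcal E\) is measurable with respect to each of these half-trees. By property 2, \(\PP(\mathcal E\mid\xi(o,o'))\) equals its own square. Thus \(\mathcal E=\{\xi(o,o')\in I\}\) a.s.\ for some set \(I\), and by invariance also \(\mathcal E=\{\xi(o',o)\in I\}\) a.s. Under the last hypothesis this gives \(\nu(I)\nu(I^c)=0\), so \(\mathcal E\) is trivial.
\end{proof}

\subsection{Rotation numbers}

We need only the following classical properties (see \cite[Chapter 11]{KH}).

\begin{fact}\label{fact:rot}
Let \(F\) be an increasing homeomorphism of \(\RR\) with \(F(y+1)=F(y)+1\). There is a number \(\rho(F)\) such that \(|F^n(y)-y-n\rho(F)|\le1\) for all \(y\in\RR\) and \(n\in\ZZ\). It vanishes if and only if \(F\) has a fixed point. It is nondecreasing in \(F\), and continuous under uniform convergence.
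\end{fact}

In particular \(\rho(F+1)=\rho(F)+1\) and \(\rho(F^{-1})=-\rho(F)\), and conjugating \(F\) by a translation does not change \(\rho(F)\).

\section{Existence of Certificates}\label{sec:lower}

This section proves the following proposition, which implies part 1 of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:lower}
Let \(A\) be an invariant edge or vertex process, and let \(s\in\RR\) satisfy \(\ssust(A)\le s\) a.s. Then the marginal of \(A\) has an \(s\)-certificate of the corresponding type, in which \(\tilde X\) is distributed as the marginal of \(\tilde A\).
\end{proposition}

We first show that approximate certificates suffice, and then extract them from a potential.

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let \(s_n\to s\in\RR\). Suppose that \((X_n,\tau_n,\eta_n),(X_n',\tau_n',\eta_n')\) are admissible pairs for the same law \(X\), and that \eqref{eq:cert} holds for the \(n\)-th pair, with \(s_n\) in place of \(s\), outside an event of probability \(\delta_n\to0\). Then a subsequence converges in law to an \(s\)-certificate.
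\end{lemma}

\begin{proof}
Let \(t,b\ge0\). Suppose that \(\eta_n=-1\) and \(\tau_n>t+b\), that \eqref{eq:cert} holds, and that \(X_n,X_n'\ge s_n-b\). Then \(\eta_n'\tau_n'\ge\tau_n-b>t\), so \(\eta_n'=1\) and \(\tau_n'>t\). Therefore
\[
\tfrac qd\,\PP(\tau_n>t+b)\le\tfrac1d\,\PP(\tau_n>t)+\delta_n+2\PP(X<s_n-b).
\]
Let \(u=\lim_{t\to\infty}\limsup_n\PP(\tau_n>t)\). Taking these two limits gives
\[
(q-1)u\le2d\,\PP(X<s+1-b).
\]
Since \(b\) is arbitrary and \(q>1\), we get \(u=0\). So the pairs are tight. Exchangeability, independence and the identity \(X=X'\) all pass to limits in law. By the portmanteau theorem, any subsequential limit satisfies \eqref{eq:cert}.
\end{proof}

In any \(s\)-certificate, \(\eta=\eta'=-1\) with probability at least \(1-2/d\), and on this event \(\min\{X,X'\}\le s\). Hence
\begin{equation}\label{eq:below}
\PP(X\le s)\ge\tfrac12-\tfrac1d>0.
\end{equation}
It follows that \(\sigma_d^E(X),\sigma_d^V(X)>-\infty\). By Lemma \ref{lem:compact}, each of these infima is attained when it is finite.

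\subsection{A truncated potential}

Let \(A\) and \(s\) be as in Proposition \ref{prop:lower}, and fix \(r>s\). Give the directed edge \((u,v)\) the weight \(w(u,v)=A(uv)-r\) in the edge case, and \(w(u,v)=A(v)-r\) in the vertex case. In both cases
\begin{equation}\label{eq:wsum}
w(u,v)+w(v,u)=2\big(\tilde A(uv)-r\big).
\end{equation}
For a path \((v_0,\dots,v_n)\), write \(S_j=\sum_{i=1}^jw(v_{i-1},v_i)\). Call the path \textbf{positive} if \(S_1,\dots,S_n>0\). Let \(N(u,v)\) be the supremum of \(S_n\) over positive paths with \((v_0,v_1)=(u,v)\), or \(0\) if there are none.

If there were infinitely many such paths, K\"onig's lemma would give a ray all of whose initial segments are positive. This would force \(\ssust(A)\ge r\). Therefore
\begin{equation}\label{eq:Nfinite}
N(u,v)<\infty\quad\text{a.s.}
\end{equation}
This is our only use of the assumption on the speed.

The natural potential would be the largest weight of a path beginning with \((u,v)\). That can be infinite, since \(\scloud(A)\) may exceed \(r\), so we truncate. For a function \(f\) on directed edges, write
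\[
f^*(u,v)=\max\{f(v,z): z\sim v,\ z\ne u\}.
\]
Fix \(M>0\), and define
\[
h_0=0,\qquad h_{k+1}=\max\big\{0,\min\{M,\,w+h_k^*\}\big\}.
\]
By induction \(h_k\le h_{k+1}\). The limit \(h\) is an equivariant function of \(A\), takes values in \([0,M]\), and satisfies \(h=\max\{0,\min\{M,w+h^*\}\}\).

\begin{claim}\label{cl:pot}
If \(N(u,v)\le M\), then \(h(u,v)\ge w(u,v)+h^*(u,v)\).
\end{claim}

\begin{proof}
It suffices to show that \(w(u,v)+h^*(u,v)\le M\). If not, then \(w(u,v)+h_k^*(u,v)>M\) for some \(k\). Starting from \((v_0,v_1)=(u,v)\), we extend a path while maintaining
\begin{equation}\label{eq:maintain}
S_j+h^*_{k+1-j}(v_{j-1},v_j)>M.
\end{equation}
This holds for \(j=1\). Stop if the second term is \(0\), which happens at \(j=k+1\) at the latest. Otherwise let \(v_{j+1}\) attain the maximum defining that term. Then
\[
0<h_{k+1-j}(v_j,v_{j+1})\le w(v_j,v_{j+1})+h^*_{k-j}(v_j,v_{j+1}),
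\]
so \eqref{eq:maintain} holds for \(j+1\). The second term in \eqref{eq:maintain} never exceeds \(M\), so the path is positive. When we stop, \(S_j>M\). This contradicts \(N(u,v)\le M\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
At each vertex \(u\), let \(2\tau(u)\) be the difference between the two largest of the \(d\) numbers \(h(u,z)\), \(z\sim u\), counted with multiplicity. Let \(\pi(u)\) be a neighbor attaining the largest, with ties broken uniformly and independently. Since \(h^*(v,u)\) is the maximum of \(h(u,z)\) over \(z\neq v\),
\[
h(u,v)-h^*(v,u)\le2\eta(u,v)\tau(u)\qquad\text{for all }v\sim u.
\]
Suppose \(N(u,v),N(v,u)\le M\). Add the inequalities of Claim \ref{cl:pot} for \((u,v)\) and \((v,u)\), and use \eqref{eq:wsum}. We obtain
\begin{equation}\label{eq:approx}
\tilde A(uv)\le r+\eta(u,v)\tau(u)+\eta(v,u)\tau(v).
\end{equation}

Now fix neighbors \(u,v\). Take \(X=X'=A(uv)\) in the edge case, and \(X=A(u)\), \(X'=A(v)\) in the vertex case. The triples \((X,\tau(u),\eta(u,v))\) and \((X',\tau(v),\eta(v,u))\) are exchangeable, because an automorphism swaps \(u\) and \(v\). The stabilizer of \(u\) is transitive on its neighbors. Hence \(\pi(u)\) is uniform given \(\tau(u)\), and in the vertex case also given \((A(u),\tau(u))\). The pair is therefore admissible.

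Inequality \eqref{eq:approx} fails with probability at most \(2\PP(N(u,v)>M)\), which tends to \(0\) as \(M\to\infty\) by \eqref{eq:Nfinite}. Take \(r=s+1/n\), choose \(M\) to make this probability at most \(1/n\), and apply Lemma \ref{lem:compact}. The law of \((X,X')\) does not depend on \(n\), so it is retained in the limit.
\end{proof}

\section{Processes with Minimal Speed}\label{sec:upper}

We now prove parts 2 and 3 of Theorem \ref{thm:main}. If \(\sigma=\infty\), an i.i.d.\ process will do. Otherwise fix an \(s\)-certificate with \(s=\sigma\).

\subsection{The model}

In the edge case put \(L=\tau\) and \(Y=X\). In the vertex case put \(L=(X,\tau)\) and \(Y=0\). Define \(L'\) likewise. The law \(\mu\) of \(((L,\eta),(L',\eta'),Y)\) satisfies the hypotheses of Lemma \ref{lem:glue}.

An invariant pointer configuration with labels and marks of this form determines a process \(A\), given by the marks in the edge case and by the first coordinates of the labels in the vertex case. Write \(a(u,v)=\eta(u,v)\tau(u)\), and define the \textbf{defect}
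\[
\Delta(uv)=\big(\tilde A(uv)-s-a(u,v)-a(v,u)\big)^+ .
\]
For the configuration built from \(\mu\) the defect vanishes. We allow defects in order to obtain ergodicity later.

\subsection{An upper bound for \texorpdfstring{\(\ssust\)}{the sustainable speed}}

\begin{proposition}\label{prop:upper}
For every such invariant configuration, \(\ssust(A)\le s+\scloud(\Delta)\) a.s.
\end{proposition}

\begin{proof}
Let \((v_n)_{n\ge0}\) be a ray from \(o\). A vertex points to only one neighbor, so \(a(v_i,v_{i-1})+a(v_i,v_{i+1})\le0\). Summing along the ray,
\begin{equation}\label{eq:telescope}
\tilde A_{o,v_n}\le ns+\Delta_{o,v_n}+\tau(o)+a(v_n,v_{n-1}).
\end{equation}
By \eqref{eq:tilde}, it suffices to show that a.s.\ every ray has \(\liminf_n a(v_n,v_{n-1})/n\le0\).

For a vertex \(x\), let \(\mathcal E_k(x)\) be the event that some \(v\) has \(\pi^k(v)=x\) and \(\tau(v)>\sqrt k\). Let each \(v\) with \(\tau(v)>\sqrt k\) send unit mass to \(\pi^k(v)\). The mass-transport principle gives
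\[
\PP(\mathcal E_k(x))\le\PP(\tau(o)>\sqrt k)\longrightarrow0.
\]
By Fatou's lemma, a.s.\ for every \(x\) the event \(\mathcal E_k(x)\) fails for infinitely many \(k\).

Now consider any ray. If \(\pi(v_n)\ne v_{n-1}\) infinitely often, then \(a(v_n,v_{n-1})\le0\) infinitely often. Otherwise there is an \(m\) such that \(\pi^k(v_{m+k})=v_m\) for all \(k\). In that case \(\tau(v_{m+k})\le\sqrt k\) for infinitely many \(k\).
\end{proof}

Applied to the configuration built from \(\mu\), this proves the first assertion of part 2.

\subsection{An ergodic perturbation}

The second assertion follows from Proposition \ref{prop:upper} and the next one.

\begin{proposition}\label{prop:erg}
For every \(\eps>0\) there is an ergodic configuration in which \(A\) has marginal \(X\) and \(\scloud(\Delta)\le\eps\) a.s.
\end{proposition}

\begin{proof}
Let \(K=\eps^{-1}\log(2q)\). Write \(\|L\|=\tau\) in the edge case and \(\|L\|=|X|+\tau\) in the vertex case. Put \(W=\|L\|+\|L'\|+|Y|\), so that always \(\Delta\le|s|+W\). Let
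\[
g=e^{-KW},\qquad m=\int g\,d\mu>0.
\]
Let \(\nu\) and \(\lambda\) be the laws of \(\xi=(L,\eta)\) and of \(Y\) under the probability measure \(g\mu/m\). Then \(\nu\) is equivalent to the law of \(\xi\) under \(\mu\), and
\[
\int e^{K\|L\|}\,d\nu\le\frac1m,\qquad\int e^{K|Y|}\,d\lambda\le\frac1m.
\]
For \(0<\theta<1\), define
\[
\mu_\theta=(1-\theta g)\mu+\theta m\,\nu\otimes\nu\otimes\lambda.
\]
This probability measure is symmetric in \(\xi,\xi'\), and has the same three marginals as \(\mu\). By Lemma \ref{lem:glue} it gives an ergodic configuration, in which \(A\) has marginal \(X\).

Under the first summand of \(\mu_\theta\) the defect is \(0\). Given \(\xi\), the second summand is used with probability \(\theta\,\EE_\mu(g\mid\xi)\le\theta e^{-K\|L\|}\), and then \((\xi',Y)\) has law \(\nu\otimes\lambda\). Therefore
\[
\EE_{\mu_\theta}\big(e^{K\Delta}\mid\xi\big)\le1+\theta e^{K|s|}m^{-2}\le2
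\]
for small enough \(\theta\). Applying property 2 of Lemma \ref{lem:glue} one edge at a time, we get \(\EE(e^{K\Delta_{o,v}})\le2^{|v|}\). Lemma \ref{lem:moment} completes the proof.
\end{proof}

\subsection{An upper bound for \texorpdfstring{\(\scloud\)}{the cloud speed}}

It remains to prove part 3. Let \(x_0=\essinf X\) and \(x_1=\esssup X\) be finite. By \eqref{eq:below}, \(x_0\le s\). Take the configuration of Proposition \ref{prop:erg}. We will make the boundary term in \eqref{eq:telescope} bounded, and then repair the marginal.

For \(M>0\), call an edge \emph{high} if one of its endpoints has \(\tau>M\). Obtain \(A^{(1)}\le A\) by resetting the value to \(x_0\) on high edges, or on both endpoints of high edges in the vertex case. Put \(\hat a(u,v)=\eta(u,v)\min\{\tau(u),M\}\). Every edge satisfies
\[
\tilde A^{(1)}(uv)\le s+\hat a(u,v)+\hat a(v,u)+\Delta(uv).
\]
Indeed, if \(a(u,v),a(v,u)\le M\), then \(\hat a\ge a\) at both ends. Otherwise the edge is high, the left side is \(x_0\le s\), and \(\hat a(u,v)+\hat a(v,u)\ge0\). Summing as in \eqref{eq:telescope} and using \eqref{eq:tilde}, we get \(\scloud(A^{(1)})\le s+\eps\).

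Let \(B\) be an independent i.i.d.\ Bernoulli(\(\theta\)) process. By Lemma \ref{lem:moment}, we can fix \(\theta>0\) with \(\scloud((x_1-x_0)B)\le\eps\). Next choose \(M\) so large that the probability \(\delta\) of resetting a given value satisfies \(\delta\le\theta\,\PP(X\le x_0+\eps)\). The process
\[
A^{(2)}=A^{(1)}+\eps+(x_1-x_0)B
\]
is ergodic and has \(\scloud(A^{(2)})\le s+3\eps\). Its marginal \(X^{(2)}\) is at least \(x_0+\eps\), and for \(x_0+\eps\le x<x_1\),
\[
\PP(X^{(2)}\le x)\le(1-\theta)\big(\PP(X\le x)+\delta\big)\le\PP(X\le x).
\]
So there is a coupling with \(X\le X^{(2)}\). Applying the conditional law of \(X\) given \(X^{(2)}\) independently at each edge or vertex gives an ergodic process \(A^{(3)}\le A^{(2)}\) with marginal \(X\). Since \(\eps\) is arbitrary, Theorem \ref{thm:main} is proved. \qed

\section{The Size of the Gap}\label{sec:gap}

Theorems \ref{thm:gap} and \ref{thm:vertex} both rest on the following inequality.

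\begin{lemma}\label{lem:expectile}
Suppose \(\EE|X|<\infty\). Every \(s\)-certificate, of either type, satisfies \(\EE(\tau)<\infty\) and
\[
s\ge e_d(\tilde X)\ge\EE(X)+\frac{d-2}{2(d-1)}\,\EE|\tilde X-\EE(X)|.
\]
\end{lemma}

\begin{proof}
Write \(a=\eta\tau\) and \(a'=\eta'\tau'\). By \eqref{eq:cert}, \(a^-\le(a')^++(s-\tilde X)^+\). Truncating at \(b>0\) and taking expectations,
\[
\tfrac qd\,\EE(\min\{\tau,b\})\le\tfrac1d\,\EE(\min\{\tau,b\})+\EE(s-\tilde X)^+.
\]
Letting \(b\to\infty\) shows that \(\EE(\tau)<\infty\).

The function \(\kappa(x)=qx^+-x^-=\max\{qx,x\}\) is strictly increasing and subadditive. Also \(\EE\kappa(a)=\frac1d\,q\EE(\tau)-\frac qd\,\EE(\tau)=0\). Hence
\[
\EE\kappa(\tilde X-s)\le\EE\kappa(a)+\EE\kappa(a')=0,
\]
which says that \(s\ge e_d(\tilde X)\).

Finally let \(\delta=e_d(\tilde X)-\EE(X)\). The equation defining the expectile can be written as \(\delta=(d-2)\EE(\tilde X-e_d(\tilde X))^+\). So \(\delta\ge0\), and
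\[
\delta\ge(d-2)\big(\EE(\tilde X-\EE(X))^+-\delta\big)=\tfrac{d-2}2\,\EE|\tilde X-\EE(X)|-(d-2)\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The first inequality is Theorem \ref{thm:main}. The second is Lemma \ref{lem:expectile}, since \(\tilde X=X\). The third is the last paragraph of the proof of that lemma, which applies to any integrable variable.

For sharpness, let \(\tau\) be Bernoulli(\(\theta\)), let \(\eta\) be independent of it with \(\PP(\eta=1)=1/d\), and put \(X=2\eta\tau\). Taking both triples equal to \((X,\tau,\eta)\) gives a \(0\)-certificate, so \(\sigma_d^E(X)\le0\). We have \(\EE(X)=-\delta\) with \(\delta=2\theta(d-2)/d\). As \(\theta\to0\),
\[
\EE|X-\EE(X)|=2\Big(\frac\theta d(2+\delta)+(1-\theta)\delta\Big)\sim\frac{4\theta(d-1)}d.
\]
Thus \(\delta/\EE|X-\EE(X)|\to\frac{d-2}{2(d-1)}\). Part 2 of Theorem \ref{thm:main} now provides ergodic processes that violate the bound with any larger constant.
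\end{proof}

The expectile bound can also be exact for continuous laws.

\begin{example}
Let \(d=5\) and let \(X\) be uniform on \([0,1]\), so that \(e_5(X)=\frac23\). If \(X>\frac23\), let \((a,a')\) be \((X-\frac23,0)\) or \((0,X-\frac23)\), according to a fair coin. Otherwise let \(a=a'=\frac12(X-\frac23)\). Apart from an atom at \(0\), the variable \(a\) has density \(\frac12\) on \((0,\frac13)\) and density \(2\) on \((-\frac13,0)\). Put \(\tau=|a|\) and let \(\eta\) be the sign of \(a\), choosing \(\eta=1\) with probability \(\frac15\) when \(a=0\). Do the same for \(a'\). This is a \(\frac23\)-certificate, so \(\sigma_5^E(X)=\frac23\).
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
The constant \(\ssust(A)\) is at least \(\sigma_d^V(X)>-\infty\), and we may assume it is finite. Apply Proposition \ref{prop:lower} with \(s=\ssust(A)\), and then Lemma \ref{lem:expectile}. This gives the stated inequality.

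If \(\ssust(A)=\EE(X)\), it follows that \(A-\EE(X)\) a.s.\ takes opposite values at the ends of every edge. Its absolute value is then the same at all vertices, and is deterministic by ergodicity. By invariance, \(A\) is distributed as some \(\mathcal S_{a,b}\).

Lemma \ref{lem:expectile} also gives \(\sigma_d^V(X)\ge\EE(X)\). If equality holds, there is an \(\EE(X)\)-certificate, and the lemma forces \(X'-\EE(X)=-(X-\EE(X))\) in it. So \(X-\EE(X)\) is symmetric. Conversely, for such a law take \(X'=2\EE(X)-X\), \(\tau=\tau'=0\), and independent \(\eta,\eta'\). This is an \(\EE(X)\)-certificate.
\end{proof}

\section{Percolation and Rotation Numbers}\label{sec:perc}

Theorem \ref{thm:perc} is trivial for \(p\in\{0,1\}\), so in the next two subsections \(0<p<1\). Let \(\Lambda\) be as in the theorem, and write \(H=H_\Lambda\), \(F=H+p\) and \(\rho=\rho(F)\). On the interval between consecutive points \(\alpha<\beta\) of \(\Lambda\), the map \(H\) fixes both endpoints. It has slope \(q\) up to \(\alpha+(\beta-\alpha)/d\), and slope \(1/q\) afterwards. In particular,
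\begin{equation}\label{eq:slopes}
H(y)-m\le\max\{q(y-m),\,(y-m)/q\}\qquad\text{for all }y\in\RR,\ m\in\Lambda.
\end{equation}

\subsection{A lower bound}

Part 1 of Theorem \ref{thm:perc} follows from Theorem \ref{thm:main} and the next proposition. The idea is to round the certificate to integers.

\begin{proposition}
If the Bernoulli\((p)\) law has an \(s\)-certificate, then \(s\ge\rho\).
\end{proposition}

\begin{proof}
Put \(C=C'=0\) in the edge case, and \(C=X/2\), \(C'=X'/2\) in the vertex case. For \(t\in\RR\) define
\[
G_\pm(t)=\EE\floor{t-C\pm\eta\tau},\qquad m(t)=\EE\floor{t-C}.
\]
By Lemma \ref{lem:expectile} these are finite, and \(G_+(t)-t\) is bounded. In the edge case \(m(t)=\floor t\), and in the vertex case \(m(t)\in\{\floor t,\floor t-p\}\). So \(m(t)\in\Lambda\).

In both cases \eqref{eq:cert} is equivalent to
\[
t+s-C'+\eta'\tau'\ge(t-C-\eta\tau)+X.
\]
Take integer parts and then expectations. Since \(X\) is an integer and the pair is exchangeable,
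\begin{equation}\label{eq:edgestep}
G_+(t+s)\ge G_-(t)+p.
\end{equation}

Next fix \(t\), write \(m=m(t)\), and set
\[
b_+=\EE\floor{t-C+\tau}-m\ge0,\qquad b_-=m-\EE\floor{t-C-\tau}\ge0.
\]
Because \(\eta\) is independent of \((C,\tau)\),
\[
G_+(t)-m=\frac{b_+-qb_-}d,\qquad G_-(t)-m=\frac{qb_+-b_-}d.
\]
The number \(qb_+-b_-\) is at least \(q(b_+-qb_-)\), and also at least \((b_+-qb_-)/q\). By \eqref{eq:slopes}, this gives \(G_-(t)\ge H(G_+(t))\).

Combining with \eqref{eq:edgestep}, we have \(G_+(t+s)\ge F(G_+(t))\) for all \(t\). As \(F\) is increasing, \(G_+(ns)\ge F^n(G_+(0))\). Divide by \(n\) and let \(n\to\infty\).
\end{proof}

\subsection{An extremal percolation}

We now prove part 2 of Theorem \ref{thm:perc}. The set \(\Lambda\) divides \([0,1]\) into one interval in the bond case, and into \([0,1-p]\) and \([1-p,1]\) in the site case. Choose one of these intervals \([\alpha,\beta]\) with probability equal to its length, and then choose \(x\) uniformly in \([0,(\beta-\alpha)/d]\). Let \(L=(\alpha,\beta,x)\). For an independent sign \(\eta\) with \(\PP(\eta=1)=1/d\), put
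\[
y=\begin{cases}\alpha+x&\text{if }\eta=1,\\ \beta-qx&\text{if }\eta=-1.\end{cases}
\]
Then \(y\) is uniform on \([0,1]\), and a.s.\ determines \(\xi=(L,\eta)\). Let \(\xi'\) be the value determined by
\[
y'=(p-y)\bmod1\quad\text{(bond)},\qquad y'=1-y\quad\text{(site)}.
\]
Both maps are measure-preserving involutions, so \((\xi,\xi')\) is exchangeable. Lemma \ref{lem:glue}, with \(Y=0\), gives an invariant configuration. Write \(y(u,v)\) for the number corresponding to \(\xi(u,v)\).

In the bond case, open \(uv\) when \(y(u,v)<p\), which a.s.\ is equivalent to \(y(v,u)<p\). In the site case, open \(v\) when its interval is \([1-p,1]\). Either way we obtain an invariant percolation \(A\) with marginal \(p\).

\begin{claim}\label{cl:step}
Almost surely, for every path \((u,v,z)\),
\[
y(z,v)+A^\circ\le F(y(v,u)),
\]
where \(A^\circ=A(vz)\) in the bond case and \(A^\circ=A(v)\) in the site case.
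\end{claim}

\begin{proof}
Let \(L(v)=(\alpha,\beta,x)\). We first check that
\begin{equation}\label{eq:vertexstep}
\alpha+\beta-y(v,z)\le H(y(v,u)).
\end{equation}
If \(\pi(v)=u\), both sides equal \(\alpha+qx\). Otherwise the right side is \(H(\beta-qx)=\beta-x\), and the inequality holds because \(y(v,z)\ge\alpha+x\).

In the bond case, \(\alpha+\beta=1\) and \(y(v,z)+y(z,v)=1+p-A(vz)\). In the site case, \(\alpha+\beta=1-p+A(v)\) and \(y(v,z)+y(z,v)=1\). So in both cases the left side of \eqref{eq:vertexstep} equals \(y(z,v)+A^\circ-p\).
\end{proof}

Consider a path \((v_0,\dots,v_{n+1})\), and put \(y_i=y(v_i,v_{i-1})\). Let \(A_i\) be \(A(v_iv_{i+1})\) in the bond case and \(A(v_i)\) in the site case. By Claim \ref{cl:step}, \(y_{i+1}+A_i\le F(y_i)\). The map \(F\) is increasing and commutes with integer translations, so induction and Fact \ref{fact:rot} give
\[
y_{n+1}+A_1+\dots+A_n\le F^n(y_1)\le y_1+n\rho+1.
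\]
Hence \(A_1+\dots+A_n\le n\rho+2\). Any \(n\) consecutive edges or vertices arise in this way, so \(A\) satisfies the required bound on all paths.

Almost every ergodic component of \(A\) satisfies the same bound, and a set of components of positive measure has marginal at least \(p\). Choose a component with both properties, and thin it independently to marginal \(p\). The result is ergodic, and Theorem \ref{thm:perc} is proved. \qed

\subsection{Proof of Theorem \ref{thm:stair}}

Now let \(H=H_\ZZ\), and write \(F_p=H+p\) for \(p\in\RR\). Continuity, monotonicity and the identity \(R(p+1)=R(p)+1\) follow from Fact \ref{fact:rot}. The range of \(H(y)-y\) is \([0,1-\frac2d]\). So \(F_p\) has a fixed point exactly when \(p\in[\frac2d-1,0]\), and this is the zero set of \(R\).

Comparing slopes and values at \(0\) shows that \(H^{-1}(y)=H(y+\frac1d)-\frac qd\). In the coordinate \(z=y-p+\frac1d\), the map \(F_p^{-1}\) therefore becomes \(F_{2/d-1-p}\). Thus \(R(\frac2d-1-p)=-R(p)\), which completes the proof of \eqref{eq:sym}.

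\begin{proof}[Proof of \eqref{eq:renorm}]
Fix \(x\ge0\), and put \(\ell=1/(dx+q)\) and \(p=\ell x\). Then \(0<\ell<1\) and \(1-dp=q\ell\). On the fundamental interval \(I=[-\frac qd,\frac1d)\) we have \(H(y)=\max\{qy,y/q\}\). This expression is positively homogeneous, so
\begin{equation}\label{eq:scale}
F_p(\ell z)=\ell F_x(z)\qquad\text{for }z\in I.
\end{equation}
For \(y\in J:=[\frac\ell d,\frac1d)\), the point \(F_p(y)-1=qy+p-1\) lies in \([-\frac qd,0]\). Therefore
\begin{equation}\label{eq:translate}
F_p^2(y)=\frac{qy+p-1}q+p+1=y-\ell+1\qquad\text{for }y\in J.
\end{equation}

Given \(z\in I\), write \(F_x(z)=z'+j\) with \(z'\in I\) and \(j\in\ZZ\). Since \(F_x(z)\ge z\), we have \(j\ge0\). Moreover \(z'+1\ge\frac1d\), and \(\ell(z'+j)<\ell(\frac qd+x)=\frac1d\). So the points \(\ell(z'+i)\), \(1\le i\le j\), all belong to \(J\). Applying \eqref{eq:scale} once and \eqref{eq:translate} \(j\) times gives
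\[
F_p^{1+2j}(\ell z)=\ell z'+j.
\]
By iteration, if \(F_x^n(0)=z_n+j_n\) with \(z_n\in I\) and \(j_n\in\ZZ\), then \(F_p^{n+2j_n}(0)=\ell z_n+j_n\). Since \(j_n/n\to R(x)\), we conclude that \(R(p)=R(x)/(1+2R(x))\).
\end{proof}

We turn to the level sets. The map \(\phi(x)=x/(dx+q)\) is an increasing bijection from \([0,\infty)\) onto \([0,\frac1d)\). By \eqref{eq:renorm}, \(R<\frac12\) on \([0,\frac1d)\). With \eqref{eq:sym}, this shows that \(R^{-1}(\frac12)=\{\frac1d\}\). So the assertion about reduced fractions \(k/n\) holds for \(n=1\) and \(n=2\). For \(n\ge3\), the identities \eqref{eq:sym} let us assume \(0<k/n<\frac12\). Then \eqref{eq:renorm} gives
\[
R^{-1}\Big(\frac kn\Big)=\phi\Big(R^{-1}\Big(\frac k{n-2k}\Big)\Big).
\]
The new fraction is reduced, and its denominator is smaller and has the same parity. The assertion follows by induction.

It remains to show that \(R\) is rational almost everywhere. Let \(\mathcal N\) be the set of \(p\in[0,\frac1d]\) with \(R(p)\) irrational. By \eqref{eq:sym}, it suffices to prove that its Lebesgue measure \(|\mathcal N|\) is \(0\). The set of \(x\ge0\) with \(R(x)\) irrational is the disjoint union of the sets \(j+\mathcal N\) and \(j+\frac2d-\mathcal N\), over integers \(j\ge0\). Its image under \(\phi\) is \(\mathcal N\). Hence
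\[
|\mathcal N|=\int_{\mathcal N}\sum_{j\ge0}\Big(\phi'(j+x)+\phi'(j+\tfrac2d-x)\Big)\,dx,\qquad\phi'(x)=\frac q{(dx+q)^2}.
\]
The integrand is convex on \([0,\frac2d]\) and symmetric about \(\frac1d\). It is therefore at most its value at \(0\), which is
\[
\frac{d-1}{d^2}\sum_{j\ge1}\Big(\frac1{(j-1/d)^2}+\frac1{(j+1/d)^2}\Big).
\]
Both the prefactor and the sum decrease with \(d\). For \(d=3\) the expression equals
\[
2\sum_{n\ge2,\ 3\nmid n}\frac1{n^2}=2\Big(\frac{4\pi^2}{27}-1\Big)<0.93.
\]
So \(|\mathcal N|\le0.93\,|\mathcal N|\), and \(|\mathcal N|=0\). \qed

\begin{proof}[Proof of Corollary \ref{cor:limit}]
For \(0<x<\frac12\) we have \(2x/d=\phi(x_d)\), where
\[
x_d=\Big(1-\frac1d\Big)\frac{2x}{1-2x}.
\]
For large \(d\), the number \(x_d\) lies in \([k-1+\frac2d,k]\), on which \(R=k\). By \eqref{eq:renorm}, \(D_d(2x/d)=k/(2k+1)\) for all such \(d\). Finally, \eqref{eq:sym} gives \(D_d(2(1-x)/d)=1-D_d(2x/d)\) for every \(d\) and every \(0<x<1\).
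\end{proof}

\begin{thebibliography}{99}

\bibitem{BGG} I. Benjamini and O. Gurel-Gurevich, Invariant \(\rho\)-percolation on regular trees, \emph{Contemp. Math.} 719 (2018), 29--32. Preprint version: A density version for H\"aggstr\"om's theorem, arXiv:1702.04688.

\bibitem{BP} I. Benjamini and Y. Peres, Tree-indexed random walks on groups and first passage percolation, \emph{Probab. Theory Related Fields} 98 (1994), 91--112.

\bibitem{Brim} L. Brim, J. Chaloupka, L. Doyen, R. Gentilini and J.-F. Raskin, Faster algorithms for mean-payoff games, \emph{Form. Methods Syst. Des.} 38 (2011), 97--118.

\bibitem{CGTU} D. K. Campbell, R. Galeeva, C. Tresser and D. J. Uherka, Piecewise linear models for the quasiperiodic transition to chaos, \emph{Chaos} 6 (1996), 121--154.

\bibitem{GMM} P. Glendinning, S. Ma and J. Montaldi, Piecewise linear circle maps and conjugation to rigid rational rotations, arXiv:2505.13689.

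\bibitem{GH} O. Gurel-Gurevich and N. Hen, Exceptional rays of invariant processes on trees, arXiv:2611.29862.

\bibitem{Hag} O. H\"aggstr\"om, Infinite clusters in dependent automorphism invariant percolation on trees, \emph{Ann. Probab.} 25 (1997), 1423--1436.

\bibitem{Her} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.

\bibitem{Jen} O. Jenkinson, Ergodic optimization in dynamical systems, \emph{Ergodic Theory Dynam. Systems} 39 (2019), 2593--2618.

\bibitem{Karp} R. M. Karp, A characterization of the minimum cycle mean in a digraph, \emph{Discrete Math.} 23 (1978), 309--311.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KY} K. Khanin and M. Yampolsky, Hyperbolicity of renormalization of circle maps with a break-type singularity, arXiv:1312.4184.

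\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{NP} W. K. Newey and J. L. Powell, Asymmetric least squares estimation and testing, \emph{Econometrica} 55 (1987), 819--847.

\end{thebibliography}

\end{document}
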